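\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tp}{\tilde{\mathfrak p}}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rho}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Adb}{\operatorname{\underline{Ad}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
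\newcommand{\id}{\operatorname{id}}

\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title{Chains of parabolic contact structures with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chains of a parabolic contact structure form a path geometry, which
has a canonical Cartan connection of its own. For Lagrangean contact and
partially integrable almost CR structures, \v Cap and \v Z\'adn\'\i k
obtained this connection by equivariant extension in the torsion free
case, and showed that the method fails in the presence of torsion. We
give an explicit formula for the connection which holds for arbitrary
torsion and for every contact grading, including those of the
exceptional Lie algebras.

For all structures other than contact projective ones, we draw three
consequences. The contact structure is torsion free if and only if the
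Douglas curvature of the chains is parallel along the chains. It is
locally flat if and only if the path geometry is torsion free. Finally,
finitely many generic chains through each point determine the contact
distribution together with the parabolic structure on it.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
Each contact grading of a real simple Lie algebra $\g$ gives rise to a
type of parabolic contact structure. The resulting list contains
partially integrable almost CR structures, Lagrangean contact structures,
contact projective structures, Lie contact structures, and structures
attached to the exceptional Lie algebras, see \cite[4.2]{CS}. Such a
structure on a manifold $M$ is described by a Cartan geometry
$(\G\to M,\om)$. It singles out one unparametrized curve in each direction
transverse to the contact distribution $H$. These curves are the
\textit{chains}, which go back to \cite{CM} in the CR case.

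The chains define a path geometry on the space $\tilde M$ of transverse
directions, and hence a second Cartan geometry $(\tG\to\tilde M,\tilde\om)$.
The problem of expressing $\tilde\om$ in terms of $\om$ was posed by
\v Cap and \v Z\'adn\'\i k in \cite{CZ}. For Lagrangean contact and
partially integrable almost CR structures they found a linear map $\al$
such that $\al\circ\om$ extends to a Cartan connection $\tilde\om_\al$ on
$\tG$. Their main theorem states that $\tilde\om_\al$ is the canonical
connection if and only if $\om$ is torsion free. Parallel results were
proved for contact projective structures in \cite{CZ2} and for Lie
contact structures in \cite{Z}.

Torsion freeness is a severe restriction. For the structures in \cite{CZ}
it means integrability. For Lie contact structures in dimension at least
seven and for the exceptional structures it means local flatness.
Subsequent work on chains has remained in the integrable setting. There,
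chains are geodesics of a Kropina metric and an open family of them
determines the structure, see \cite{CMMM} for CR structures (extending
\cite{Cheng}) and \cite{MFMZ} for Lagrangean contact structures. In
dimension three, where integrability is automatic, chains are studied in
detail in \cite{BW}, and their path geometries are characterized in
\cite{KM}. As far as we know, the only structures with torsion for which
$\tilde\om$ has been understood are the contact projective ones. Their
chains are geodesics of a linear connection, see \cite{Fox,CZ2}.

In this article we solve the problem for all contact gradings and
arbitrary torsion. We define $\al$ in a uniform way and prove in Theorem
\ref{3.4} that the canonical connection is the equivariant extension of
$$
\al\circ\om-\tfrac12\tau(\si,\cdot)+\Rho(\si,\cdot).
$$
Here $\si$ is the soldering form of $\om$, $\tau$ is its torsion, and
$\Rho$ is given by a closed formula in the curvature of $\om$ and the
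first derivative of $\tau$. The connection $\om$ need not even be regular
or normal. If it is normal, then the correction vanishes exactly for
$\tau=0$, see Theorem \ref{3.5}. This contains the main theorem of
\cite{CZ} and extends it to all types.

The two corrections imitate the classical construction of the normal
projective connection, whose version for sprays can be found in
\cite{CrS}. They involve only directions in $M$, while the normalization
condition also involves the fibers of $\tilde M\to M$. The essential step
is to show that the remaining conditions follow from the Bianchi
identity. All dependence on $\g$ is carried by a single cubic map $C$ on
$\g_{-1}$, so no distinction of cases is needed.

The map $C$ vanishes only for contact projective structures, and the
applications in section \ref{4} concern all other types. We compute both
harmonic curvatures of the path geometry and show how they detect torsion
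freeness and local flatness of $\om$. We then prove that a diffeomorphism
which respects sufficiently many chains to second order is an isomorphism
of the parabolic contact structures. We do not assume that it preserves
the contact distribution, that the torsion vanishes, or that the two
structures have the same type. This extends the rigidity results of
\cite{Cheng,CZ,Z,CMMM,MFMZ} to non--integrable almost CR and Lagrangean
contact structures, curved Lie contact structures, and the exceptional
structures.

\section{Contact gradings, chains, and the extension functor}\label{2}
This section fixes the notation and constructs the extension functor for
an arbitrary contact grading. References to \cite{CZ} use the section
numbers of the arXiv version.

\subsection{The cubic map of a contact grading}\label{2.1}
Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be a contact grading of a real
simple Lie algebra. Thus $\g_{\pm2}$ are lines and the bracket is
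non--degenerate on $W:=\g_{-1}$, whose dimension we denote by $2n$. It is
known that $\g_0=[\g_1,W]$ acts faithfully on $W$ and that
$[\g_2,\g_{-2}]$ is spanned by the grading element $h$, see
\cite[3.1.2, 3.2.4]{CS}. Choose $e\in\g_2$ and $f\in\g_{-2}$ with
$[e,f]=h$. Then $\g_0=\R h\oplus\fk$, where $\fk$ commutes with $e$ and
$f$. The map $X\mapsto X^+:=[e,X]$ is an isomorphism $W\to\g_1$ with
inverse $\ad(f)$.

Define a symplectic form on $W$ by $[X,Y]=\la X,Y\ra f$, so that
$\fk\subset\fsp(W)$. Applying $\ad(e)$ once and twice to this equation
gives
\begin{equation}\label{br}
[X^+,Y]=\tfrac12\la X,Y\ra h+X\times Y,\qquad [X^+,Y^+]=-\la X,Y\ra e,
\end{equation}
where $X\times Y:=\frac12([X^+,Y]+[Y^+,X])\in\fk$. These elements span
$\fk$. We scale the Killing form $\mathcal B$ so that $\mathcal B(e,f)=1$,
and then $\mathcal B(X^+,Y)=\la X,Y\ra$. Put
\begin{equation}\label{C}
C(X,Y,Z)=C_{X,Y}Z:=(X\times Y)Z+\tfrac12\la X,Z\ra Y+\tfrac12\la Y,Z\ra X.
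\end{equation}
This is a version of Freudenthal's triple product. Parts (1) and (2) of
the next lemma are well known, compare with \cite{CaS}. We write $\bullet$
for the natural action of endomorphisms on tensors, and we call $\g$
\textit{symplectic} if $\g\cong\fsp(2n+2,\R)$.

\begin{lemma*}
(1) $C$ is totally symmetric and tracefree. The tensor
$\mathbf C:=C\otimes f$ does not depend on the choice of $f$.

\noindent
(2) Let $\g'$ be another contact graded simple Lie algebra. A graded
isomorphism $\g_-\to\g'_-$ extends to a graded isomorphism $\g\to\g'$ if
and only if it maps $\mathbf C$ to $\mathbf C'$. Moreover, $C=0$ if and
only if $\g$ is symplectic.

\noindent
(3) If $\g$ is not symplectic and $A\in\gl(W)$ satisfies $A\bullet C=0$,
then $A\in\fsp(W)$.
\end{lemma*}
\begin{proof}
(1) The Jacobi identity for $X^+,Y,Z$ reads
$$
(X\times Y)Z-(X\times Z)Y=\tfrac12\la X,Y\ra Z-\tfrac12\la X,Z\ra Y-\la Y,Z\ra X.
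$$
It says that $C$ is symmetric in the last two arguments, and symmetry in
the first two is clear. Since $C_{X,Y}\in\fsp(W)$, the map $C$ is
tracefree and $q:=\la C(\cdot,\cdot,\cdot),\cdot\ra$ is a
$\fk$--invariant symmetric quartic form. Replacing $(e,f)$ by $(e/c,cf)$
replaces $C$ by $C/c$.

(2) Necessity is clear. For the converse, choose $f'$ to be the image of
$f$. Then $\la\ ,\ \ra$ and $C$ are preserved, hence so are the
endomorphisms $X\times Y$ and their span $\fk$. By \eqref{br}, these data
determine all brackets. For symplectic $\g$ we have $\fk=\fsp(W)$, which
has no nonzero invariant quartic, so $C=0$. The converse follows from
what we just proved.

(3) We complexify. By the argument in (2), $\g$ is then not of type
$C_\ell$. The space $\g_2$ belongs to the highest root $\vartheta$. As a
$\g_0$--module, $W$ is generated by root vectors $X$ for $-\rho$, where
$\rho$ runs through the simple roots with
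$(\rho,\vartheta)=\frac12|\vartheta|^2$. The extended Dynkin diagrams show
that these roots are long. Hence $|\vartheta-2\rho|^2=3|\vartheta|^2$ and
$X\times X=[X^+,X]=0$. The cone $\{X:X\times X=0\}$ is invariant under
$\exp(\ad\g_0)$, so it spans $W$.

For $X\neq0$ in this cone we have $C(X,X,Z)=\la X,Z\ra X$. Using
\eqref{C}, the equation $(A\bullet C)(X,X,Z)=0$ becomes
$$
2(AX\times X)Z=-\ell(Z)X,\qquad\ell(Z):=\la AX,Z\ra+\la X,AZ\ra.
$$
So $Z\mapsto\ell(Z)X$ lies in $\fk$ and annihilates $q$, which means that
$\ell(Z)q(X,Z,Z,Z)=0$ for all $Z$. The second factor is a nonzero
polynomial because $C_{X,X}\ne0$. Thus $\ell=0$ for all $X$ in a spanning
set.
\end{proof}

For example, take $\g=\mathfrak{sl}(n+2,\R)$ and let $J$ be $\pm\id$ on the
two Lagrangean summands of $W$. Then $C(X,X,X)=-\frac32\la X,JX\ra JX$,
which is the tensor from \cite[4.3]{CZ}. For $\mathfrak{su}(p+1,q+1)$ the
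same formula holds up to sign, with $J$ the complex structure.

\subsection{Chains}\label{2.2}
Let $G$ be a Lie group with Lie algebra $\g$, and let $P\subset G$ be a
parabolic subgroup for $\p=\g_0\oplus\p_+$, $\p_+=\g_1\oplus\g_2$, with
Levi subgroup $G_0$. We identify $\g/\p$ with
$$
U:=\g_-=\R f\oplus W,\qquad N:=\dim U=2n+1,
$$
and denote by $\Adb$ the action of $P$ on $U$. The element $\exp(Y^+)$
fixes $W$ pointwise and maps $f$ to $f-Y$, while $\exp(\g_2)$ acts
trivially. The stabilizer of $\R f$ is therefore $Q=G_0\ltimes\exp(\g_2)$,
with Lie algebra $\mathfrak q=\g_0\oplus\g_2$. We regard $C$ as an element
of $S^3U^*\otimes U$ which vanishes whenever one argument is $f$.

Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$, with curvature
$K$ and curvature function $\ka:\G\to\La^2U^*\otimes\g$. The
$U$--components of $\om$ and $\ka$ are the \textit{soldering form} $\si$
and the \textit{torsion} $\tau$. The subspace $W$ determines a subbundle
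$H\subset TM$. The geometry is \textit{regular} if $\ka$ has only
components of positive homogeneity, and in this case $H$ is contact. It
is \textit{normal} if $\partial^*\ka=0$. Here $U^*$ is identified with
$\p_+$ via $\mathcal B$, and
\begin{equation}\label{codiff}
\partial^*(Z\wedge Z'\otimes A)=-Z'\otimes[Z,A]+Z\otimes[Z',A]-[Z,Z']\otimes A.
\end{equation}

The \textit{chains} are the projections to $M$ of the flow lines of
$\om^{-1}(f)$, viewed as unparametrized curves. By \cite[2.2, 2.4]{CZ},
$\tilde M:=\G/Q$ is the space of lines in $TM$ transverse to $H$, and
$T\tilde M=\G\times_Q\g/\mathfrak q$. The subspace $\p/\mathfrak q$
corresponds to the vertical bundle $V$ of $\tilde M\to M$. The line
$(\g_{-2}\oplus\mathfrak q)/\mathfrak q$ corresponds to a line bundle $E$,
whose leaves are the lifts of the chains. The pair $(E,V)$ is the
\textit{path geometry of chains}. None of this requires regularity or
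normality.

\subsection{Path geometries}\label{2.3}
Put $\tilde G=PGL(\R\oplus U)$ and let $\tilde P$ be the stabilizer of the
flag $\R\subset\R\oplus\R f$. Representing elements of $\tg$ by matrices
with upper left entry zero, we get
$$
\tg=U\oplus\gl(U)\oplus U^*,\qquad [X,\lambda]=\lambda\otimes X+\lambda(X)\id
\quad(X\in U,\ \lambda\in U^*).
$$
The summands $U$ and $U^*$ are abelian, and $\gl(U)$ acts on them in the
standard way. We mark the three components by the subscripts $-,0,+$. The
subalgebra $\tp$ consists of the elements $\tilde A$ with $\tilde A_-=0$
and $\tilde A_0f\in\R f$. The grading belonging to $\tp$ is given by
$$
\tg_{-2}=W,\quad\tg^E_{-1}=\R f,\quad\tg^V_{-1}=\{\hat Y:Y\in W\},\quad
\tg_0=\gl(\R f)\oplus\gl(W),
$$
where $\hat Y\in\gl(U)$ maps $f$ to $Y$ and $W$ to zero. Further,
$\tg_1^E$ and $\tg_2$ are the annihilators in $U^*$ of $W$ and of $f$, and
$\tg_1^V=\tg_2\otimes f\subset\gl(U)$.

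A path geometry $(E,V)$ on $\tilde M$ comes from a regular normal Cartan
geometry of type $(\tilde G,\tilde P)$, in which $E$ and $V$ correspond to
$\tg^E_{-1}$ and $\tg^V_{-1}$. This geometry is unique up to isomorphism,
see \cite[Theorem 2.3]{CZ}. We call it the \textit{canonical} one.

For a bilinear map $b$ we write $b_X=b(X,\cdot)$. For
$R\in\La^2U^*\otimes\gl(U)$ and $\beta\in\otimes^2U^*$ put
$$
\Ric(R)(Y,Z):=\tr(X\mapsto R(X,Y)Z),\qquad
\delta\beta(X,Y):=[X,\beta_Y]-[Y,\beta_X].
$$
The formula for the bracket gives
\begin{gather}
\delta\beta(X,Y)Z=\beta(Y,Z)X-\beta(X,Z)Y+(\beta(Y,X)-\beta(X,Y))Z,\label{delta}\\
\Ric(\delta\beta)(Y,Z)=N\beta(Y,Z)-\beta(Z,Y).\label{ricdelta}
\end{gather}
In particular, $\Ric\circ\delta$ is bijective. Note also that if the cyclic
sum of $R(X,Y)Z$ vanishes, then
\begin{equation}\label{skewric}
\Ric(R)(Y,Z)-\Ric(R)(Z,Y)=-\tr R(Y,Z).
\end{equation}

\subsection{The extension functor}\label{2.4}
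For $\phi,\psi\in W$ and $\gamma\in\fk$, and with
$\phi^\flat:=\la\phi,\cdot\ra$, we define
$$
\al(\theta f+\phi+\lambda h+\gamma+\psi^++\mu e):=
\begin{pmatrix}\lambda&\mu&\frac12\psi^\flat\\
\theta&-\lambda&\frac12\phi^\flat\\ \phi&-\psi&\gamma\end{pmatrix}\in\tg.
$$
This is a uniform version of the maps in \cite{CZ,CZ2,Z}. Its components
have an invariant description. The map $\al_-$ is the projection to $U$.
On $\p$, the map $\al_0$ is the derivative of $\Adb$, and
$\al_0(X)=\frac12\ad(X)|_U$ for $X\in U$. Finally, $\al_+$ sends $A$ to
$\mathcal B(A_2+\frac12A_1,\cdot)$, where $A_k$ is the $\g_k$--component
of $A$. Viewing $GL(U)$ as a subgroup of $\tilde G$, we define
$i:Q\to\tilde P$ by $i(g_0\exp(te)):=\Adb(g_0)\exp(t\al(e))$. We also
define $\Psi\in\La^2(\tg/\tp)^*\otimes\tg$ by
$$
\Psi(\tilde A,\tilde A'):=C_{\tilde A_0f,\tilde A'_-}-C_{\tilde A'_0f,\tilde A_-}\in\gl(U).
$$

\begin{prop*}
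(1) For $A,A'\in\g$ we have
$$
[\al(A),\al(A')]-\al([A,A'])=\Psi(\al(A),\al(A')).
$$

\noindent
(2) The map $i$ is a homomorphism with injective derivative
$\al|_{\mathfrak q}$, and $\al\circ\Ad(g)=\Ad(i(g))\circ\al$ for $g\in Q$.
The map $\al$ induces an isomorphism $\g/\mathfrak q\to\tg/\tp$, and $\Psi$
is invariant under $i(Q)$.
\end{prop*}
\begin{proof}
(1) Matrix multiplication shows that both sides vanish if $A$ is $e$, $h$,
$f$, or an element of $\fk$. For $X,Y\in W$ it gives
\begin{gather*}
[\al(X),\al(Y)]=\la X,Y\ra\al(f),\qquad[\al(X^+),\al(Y^+)]=-\la X,Y\ra\al(e),\\
[\al(X^+),\al(Y)]=\tfrac12\la X,Y\ra\al(h)-\tfrac12(X^\flat\otimes Y+Y^\flat\otimes X).
\end{gather*}
By \eqref{br} and \eqref{C}, the left hand side in (1) vanishes for the
first two pairs and equals $-C_{X,Y}$ for the third. The same holds for
the right hand side, because $\al_0(X^+)f=-X$ and $\al_0(Y)f=0$.

(2) Equivariance under $G_0$ follows from the invariant description of
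$\al$, and equivariance under $\exp(\g_2)$ from (1) with $A=e$. This
implies that $i$ is a homomorphism. The claims on $\al|_{\mathfrak q}$ and
$\g/\mathfrak q$ can be read off the matrix, and invariance of $\Psi$ then
follows from (1).
\end{proof}

Put $\tG:=\G\times_Q\tilde P$ and let $j:\G\to\tG$ be the natural map. By
\cite[Proposition 3.1]{CZ}, the properties in (2) imply that there is a
unique Cartan connection $\tilde\om_\al$ on $\tG\to\tilde M$ with
$j^*\tilde\om_\al=\al\circ\om$. It induces the path geometry $(E,V)$.

\section{The canonical Cartan connection}\label{3}
Throughout \ref{3.1}--\ref{3.4}, $(\G\to M,\om)$ is an arbitrary Cartan
geometry of type $(G,P)$. The curvature of a $\tg$--valued one--form $\eta$
is the two--form $\Om(\xi,\xi')=d\eta(\xi,\xi')+[\eta(\xi),\eta(\xi')]$. For
a $\gl(U)$--valued one--form $\Ga$ on $\G$, we let $d^\Ga=d+\Ga\bullet$ act
on forms with values in tensors over $U$. This operator satisfies the
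Leibniz rule and commutes with contractions.

\subsection{Removing the torsion}\label{3.1}
Put $\Ga^0:=\al_0\circ\om$. Since $\tau$ is $P$--equivariant,
$d^{\Ga^0}\tau$ vanishes on vectors which are vertical for $\G\to M$. So
it equals $\nabla_\si\tau$, where
$$
\nabla_X\tau:=\om^{-1}(X)\cdot\tau+\al_0(X)\bullet\tau\qquad(X\in U).
$$
We define $R^0:\G\to\La^2U^*\otimes\gl(U)$ by
\begin{equation}\label{R0}
\begin{split}
R^0(X,Y):={}&\al_0(\ka(X,Y))-\tfrac12\big((\nabla_X\tau)_Y-(\nabla_Y\tau)_X
+\tau_{\tau(X,Y)}\big)\\
&+\tfrac14[\tau_X,\tau_Y]+\tfrac12\big(C_{\tau(X,f),Y}-C_{\tau(Y,f),X}\big).
\end{split}
\end{equation}
Given any smooth function $\Rho:\G\to\otimes^2U^*$, consider the one--form
\begin{equation}\label{eta}
\eta:=\al\circ\om-\tfrac12\tau_\si+\Rho_\si\in\Om^1(\G,\tg).
\end{equation}
Its components are $\si$, $\Ga:=\Ga^0-\frac12\tau_\si$, and
$\pi:=\al_+\circ\om+\Rho_\si$.

\begin{lemma*}
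The curvature $\Om$ of $\eta$ satisfies $\Om_-=d^\Ga\si=0$. With
$R:=R^0+\delta\Rho$, we have
\begin{equation}\label{Om0}
\Om_0(\xi,\xi')=\Psi(\eta(\xi),\eta(\xi'))+R(\si(\xi),\si(\xi')).
\end{equation}
\end{lemma*}
\begin{proof}
Write $X=\si(\xi)$ and $Y=\si(\xi')$. By Proposition \ref{2.4}, the
curvature of $\al\circ\om$ has the value
\begin{equation}\label{curvalpha}
\al(\ka(X,Y))+C_{\Ga^0(\xi)f,Y}-C_{\Ga^0(\xi')f,X}
\end{equation}
on $(\xi,\xi')$. Its $U$--component shows that
$d^{\Ga^0}\si(\xi,\xi')=\tau(X,Y)$. Replacing $\Ga^0$ by $\Ga$ adds
$-\frac12\tau(X,Y)+\frac12\tau(Y,X)$, so $d^\Ga\si=0$.

Put $S=-\frac12\tau_\si$. To obtain $\Om_0(\xi,\xi')$ from the
$\gl(U)$--component of \eqref{curvalpha}, we have to add the three terms
\begin{gather*}
d^{\Ga^0}S(\xi,\xi')=-\tfrac12\big((\nabla_X\tau)_Y-(\nabla_Y\tau)_X+\tau_{\tau(X,Y)}\big),\\
[S(\xi),S(\xi')]=\tfrac14[\tau_X,\tau_Y],\qquad
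[X,\Rho_Y]-[Y,\Rho_X]=\delta\Rho(X,Y).
\end{gather*}
Now substitute $\Ga^0(\xi)f=\Ga(\xi)f+\frac12\tau(X,f)$ and the analogous
expression for $\xi'$ into \eqref{curvalpha}. This produces
$\Psi(\eta(\xi),\eta(\xi'))$ and the last term of \eqref{R0}.
\end{proof}

\subsection{The second correction}\label{3.2}
By \eqref{ricdelta} there is exactly one $\Rho$ for which $\Ric(R)=0$,
namely
\begin{equation}\label{rho}
\Rho(X,Y)=-\frac{(2n+1)\Ric(R^0)(X,Y)+\Ric(R^0)(Y,X)}{4n(n+1)}.
\end{equation}
From now on, $\eta$, $\Om$, and $R$ refer to this choice.

\begin{prop*}
There is a unique Cartan connection $\tilde\om$ on $\tG\to\tilde M$ with
$j^*\tilde\om=\eta$. It induces the path geometry of chains.
\end{prop*}
\begin{proof}
For $g\in Q$ let $r^g$ be the principal action and put
$\eta^g:=\Ad(i(g))\circ(r^g)^*\eta$. The form $\al\circ\om$ is fixed by
this operation. The map $\Ad(i(g))$ preserves $U^*$ and $\gl(U)\oplus U^*$,
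and it acts on their quotient as conjugation by $\Adb(g)$. As $\si$ and
$\tau$ are equivariant, $\eta^g$ is again of the form \eqref{eta}, for some
function $\Rho'$. Its curvature is $\Ad(i(g))\circ(r^g)^*\Om$. By
\eqref{Om0} and invariance of $\Psi$, the function $R^0+\delta\Rho'$ is
obtained by acting with $\Adb(g)$ on $R\circ r^g$. So its Ricci contraction
vanishes, whence $\Rho'=\Rho$ and $\eta^g=\eta$.

Thus $\eta-\al\circ\om$ is horizontal and $Q$--equivariant. It extends
uniquely to a horizontal $\tilde P$--equivariant form on $\tG$, and we add
this form to $\tilde\om_\al$ to obtain $\tilde\om$. The class of $\eta$
modulo $\tp$ is given by $\si$ together with the $W$--component of
$\Ga f=\Ga^0f-\frac12\tau(\si,f)$. It differs from the class of
$\al\circ\om$ by a unipotent transformation of $\tg/\tp$, so $\tilde\om$ is
a Cartan connection. The two classes agree on vectors with $\si\in\R f$,
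so $\tilde\om$ induces the same bundles $E$ and $V$ as $\tilde\om_\al$.
\end{proof}

\subsection{The Bianchi identity}\label{3.3}
It remains to control $\Om_+$ in the directions of $V$. For $Y\in W$ put
$\zeta_Y:=\om^{-1}(-Y^+)$. For $X\in U$ let $\xi_X$ be the unique vector
field with $\om(\xi_X)\in X+\R h+\g_1$ and $\Ga(\xi_X)f=0$. It exists
because $A\mapsto\al_0(A)f$ maps $\R h\oplus\g_1$ isomorphically onto $U$.
We then have
$$
\si(\zeta_Y)=0,\quad\Ga(\zeta_Y)f=Y,\quad\si(\xi_X)=X,\quad\xi_f=\om^{-1}(f).
$$
Modulo $\tp$, the form $\eta$ maps $\zeta_Y$ to $\hat Y$ and $\xi_X$ to $X$.
We abbreviate
$$
\Ga_X:=\Ga(\xi_X),\qquad D_Y:=d^\Ga(\,\cdot\,)(\zeta_Y),\qquad
\beta^Y(X,Z):=\Om_+(\zeta_Y,\xi_X)(Z).
$$

\begin{lemma*}
For $Y\in W$ and $X,X'\in U$ we have
\begin{equation}\label{bianchi}
(D_YR)(X,X')=(\Ga_X\bullet C)_{Y,X'}-(\Ga_{X'}\bullet C)_{Y,X}+\delta\beta^Y(X,X').
\end{equation}
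The form $\beta^Y$ is symmetric. Both $\beta^Y$ and $\Ga_X\bullet C$ vanish
if one argument is $f$.
\end{lemma*}
\begin{proof}
Since $\Om_-=0$, the $\gl(U)$--component of $d\Om+[\eta,\Om]=0$ is
$$
d^\Ga\Om_0+[\si,\Om_+]=0.
$$
We evaluate this on $(\zeta_Y,\xi_X,\xi_{X'})$. The second summand gives
$-\delta\beta^Y(X,X')$. Since $d^\Ga\si=0$, the term containing $R$ in
\eqref{Om0} contributes $(D_YR)(X,X')$.

The other term in \eqref{Om0} is the contraction of the constant tensor
$C$ with $(\Ga f)\wedge\si$. We have $d^\Ga C=\Ga\bullet C$ and
$d^\Ga(\Ga f)=Ff$, where $F=d\Ga+\Ga\wedge\Ga$. So its contribution is
$$
-(\Ga_X\bullet C)_{Y,X'}+(\Ga_{X'}\bullet C)_{Y,X}
+C_{F(\zeta_Y,\xi_X)f,X'}-C_{F(\zeta_Y,\xi_{X'})f,X}.
$$
By \eqref{Om0},
$$
F(\zeta_Y,\xi_X)=\Om_0(\zeta_Y,\xi_X)+[X,\pi(\zeta_Y)]=C_{Y,X}+[X,\pi(\zeta_Y)].
$$
The functional $\pi(\zeta_Y)=-\frac12Y^\flat$ annihilates $f$. Hence
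$F(\zeta_Y,\xi_X)f\in\R f$, the two terms involving $F$ vanish, and
\eqref{bianchi} follows.

Since $\Ga_Xf=0$ and $C$ vanishes on $f$, so does $\Ga_X\bullet C$. This
tensor is also symmetric and tracefree, because these properties are
$GL(U)$--invariant. Now apply $\Ric$ to \eqref{bianchi}. The left hand side
gives $D_Y\Ric(R)=0$, and the second term on the right gives a trace of
$\Ga_{X'}\bullet C$. By \eqref{ricdelta} we are left with
$$
N\beta^Y(X',Z)-\beta^Y(Z,X')=-\tr\big(X\mapsto(\Ga_X\bullet C)(Y,X',Z)\big).
$$
The right hand side is symmetric in $X'$ and $Z$ and vanishes for $Z=f$.
Hence $\beta^Y$ is symmetric, and it equals the right hand side divided by
$N-1$.
\end{proof}

\subsection{The main result}\label{3.4}
We can now identify the canonical connection.

\begin{thm*}
Let $(\G\to M,\om)$ be any Cartan geometry of type $(G,P)$, where $P$
belongs to a contact grading of a real simple Lie algebra. Then the
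canonical Cartan geometry of the path geometry of chains is
$(\G\times_Q\tilde P\to\tilde M,\tilde\om)$, where $\tilde\om$ is
determined by
$$
j^*\tilde\om=\al\circ\om-\tfrac12\tau(\si,\cdot)+\Rho(\si,\cdot)
$$
and $\Rho$ is given by \eqref{R0} and \eqref{rho}. Along $j(\G)$, its
curvature function satisfies
\begin{equation}\label{tka}
\begin{gathered}
\tilde\ka(\hat Y,\hat Y')=0,\qquad\tilde\ka(\hat Y,X)=C_{Y,X}+\beta^Y(X,\cdot),\\
\tilde\ka(X,X')\equiv(R^0+\delta\Rho)(X,X')\mod U^*
\end{gathered}
\end{equation}
for $Y,Y'\in W$ and $X,X'\in U$.
\end{thm*}
\begin{proof}
For $A\in\p$ we have $\eta(\om^{-1}(A))=\al(A)$. As $\om^{-1}$ is a Lie
algebra homomorphism on $\p$, Proposition \ref{2.4} gives
$\Om(\om^{-1}(A),\om^{-1}(A'))=\Psi(\al(A),\al(A'))=0$ for $A,A'\in\p$.
This is the first equation in \eqref{tka}, and the other two follow from
Lemma \ref{3.1}.

By Proposition \ref{3.2}, it remains to prove regularity and normality.
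Both conditions are $\tilde P$--invariant, so we may check them along
$j(\G)$. The values of $\tilde\ka$ lie in
$\gl(U)\oplus U^*\subset\tg_{-1}\oplus\tp$, which gives regularity.

For normality, identify $(\tg/\tp)^*$ with $\tp_+=U^*\oplus\tg_1^V$ by the
trace form. Let $X_0=f,X_1,\dots,X_{2n}$ be a basis of $U$ with $X_k\in W$
for $k>0$, and let $\epsilon^a$ be the dual basis. By Lemma \ref{3.3} we
have $\tilde\ka(\hat Y,f)=0$ and $\beta^Y(X,\cdot)\in\tg_2$. Hence
$$
\tilde\ka=\tfrac12\sum_{a,b\ge0}\epsilon^a\wedge\epsilon^b\otimes\tilde\ka(X_a,X_b)
+\sum_{k,l>0}(\epsilon^k\otimes f)\wedge\epsilon^l\otimes
\big(C_{X_k,X_l}+\beta^{X_k}(X_l,\cdot)\big).
$$
We apply \eqref{codiff}. Since $U^*$ is abelian, the first sum is mapped
to
$$
-\sum_{a,b}\epsilon^b\otimes\big(\epsilon^a\circ R(X_a,X_b)\big)=-\Ric(R)=0.
$$
The subspace $\tg_2$ is central in $\tp_+$. So in the second sum, neither
the last term of \eqref{codiff} nor the $\beta^{X_k}$ contribute. What
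remains are the expressions
$$
\sum_k[\epsilon^k\otimes f,C_{X_k,X_l}]=\sum_k(\epsilon^k\circ C_{X_k,X_l})\otimes f,
\qquad\sum_l[\epsilon^l,C_{X_k,X_l}]=\sum_l\epsilon^l\circ C_{X_k,X_l}.
$$
Both vanish because $C$ is symmetric and tracefree.
\end{proof}

\subsection{The torsion free case}\label{3.5}
For $\tau=0$ we have $R^0=\al_0\circ\ka$. We show that normality then
forces $\Rho=0$. In \cite{CZ} the corresponding step uses the structure
theory of harmonic curvature, but it can also be done by taking traces.
We will use the following consequence of $dK+[\om,K]=0$. If some component
of $K$ vanishes identically, then the same component of
\begin{equation}\label{cyc}
[X,\ka(Y,Z)]+[Y,\ka(Z,X)]+[Z,\ka(X,Y)]\qquad(X,Y,Z\in U)
\end{equation}
vanishes as well.

\begin{lemma*}
If $\om$ is normal and torsion free, then $r:=\Ric(\al_0\circ\ka)=0$.
\end{lemma*}
\begin{proof}
Write $\ka=\ka_hh+\ka_\fk+\ka_1^++\ka_2e$, with $\ka_1$ taking values in
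$W$. Choose bases $X_k$ and $X^k$ of $W$ with $\la X^k,X_l\ra=\delta^k_l$.
The tensor $\sum X^k\otimes X_k$ is skew, and $e,(X^k)^+$ is the basis of
$\p_+$ dual to $f,X_k$. By invariance of $\mathcal B$,
$$
r(X,Y)=\mathcal B\Big([e,\ka(f,X)]+\sum_k[(X^k)^+,\ka(X_k,X)],Y\Big).
$$
In view of \eqref{br} and \eqref{codiff}, normality therefore gives
\begin{equation}\label{norm}
r(X,\cdot)=0\ \text{ for }X\in W,\qquad
r(f,\cdot)=\tfrac12\sum_k\mathcal B(\ka(X^k,X_k),\cdot).
\end{equation}

For the rest of the proof let $X,Y\in W$, and put
$$
a(X):=\ka_h(f,X),\qquad m_X:=\ka_\fk(f,X),\qquad t(Y):=\tr(X\mapsto m_XY).
$$
The $U$--component of \eqref{cyc} vanishes. For the triple $f,X,Y$ this
means
$$
\ka_h(X,Y)=0,\qquad\ka_1(X,Y)=m_XY-m_YX-a(X)Y+a(Y)X.
$$
We now compute $r(f,Y)$ in three ways. The definition gives
$r(f,Y)=a(Y)-t(Y)$. Formula \eqref{norm}, together with $m_X\in\fsp(W)$,
gives
$$
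r(f,Y)=-\sum_k\la m_{X_k}X^k-a(X_k)X^k,Y\ra=t(Y)+a(Y).
$$
Finally, \eqref{skewric} and $r(Y,f)=0$ give $r(f,Y)=(2n+2)a(Y)$. Hence
$t=0$, $a=0$, and $r(f,Y)=0$.

So $\ka_h$ vanishes identically. Put $\sB X:=\ka_1(f,X)$. The
$h$--component of \eqref{cyc} for $f,X,Y$ yields
$$
\ka_2(X,Y)=\tfrac12\big(\la\sB Y,X\ra-\la\sB X,Y\ra\big).
$$
By \eqref{norm}, $r(f,f)=\frac12\sum_k\ka_2(X^k,X_k)=-\frac12\tr\sB$. The
definition gives $r(f,f)=\tr\sB$. Thus $r(f,f)=0$.
\end{proof}

\begin{thm*}
For a normal Cartan geometry $(\G\to M,\om)$ of type $(G,P)$, the following
conditions are equivalent:
\begin{enumerate}
\item $\om$ is torsion free.
\item $\tilde\om=\tilde\om_\al$.
\item $\tilde\om_\al$ is regular and normal.
\end{enumerate}
\end{thm*}
\begin{proof}
By the lemma and \eqref{rho}, (1) implies (2). By Theorem \ref{3.4}, (2)
implies (3). If (3) holds, then $\tilde\om_\al$ is isomorphic to
$\tilde\om$ by uniqueness of the canonical geometry. Hence its curvature
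has values in the $\tilde P$--submodule $\gl(U)\oplus U^*$, and
\eqref{curvalpha} shows that $\tau=0$.
\end{proof}

\section{Applications}\label{4}
From \ref{4.2} on we assume that $\om$ is regular and normal and that $\g$
is not symplectic. The second assumption cannot be dropped. The chains of
the flat contact projective structure are projective lines, and these do
not determine the contact distribution, see \cite{CZ2}.

\subsection{The harmonic curvature}\label{4.1}
A path geometry has two fundamental invariants, see \cite{Fels} and
\cite[3.7]{CZ}. They are the components $\mathcal T$ and $\mathcal D$ of
$\tilde\ka$ in $\tg_1^E\wedge\tg_2\otimes\tg_{-1}^V$ and in
$\tg_1^V\wedge\tg_2\otimes\tg_0$. We call $\mathcal D$ the \textit{Douglas
curvature}. Define functions $\sA,\sB:\G\to\gl(W)$ by letting $\sA X$ and
$(\sB X)^+$ be the components of $\ka(f,X)$ in $\g_{-1}$ and $\g_1$. A dot
denotes the derivative along $\om^{-1}(f)$ on $\G$, and along
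$\tilde\om^{-1}(f)$ on $\tG$.

\begin{prop*}
Along $j(\G)$ we have $\mathcal D=C$ and
$\dot{\mathcal D}=-\frac12\sA\bullet C$, and the endomorphism
$\mathcal T(f,\cdot)$ of $W$ is the tracefree part of
$\frac12\dot\sA+\frac14\sA^2-\sB$. Moreover, $\dot{\mathcal D}$ vanishes on
$\tG$ if it vanishes on $j(\G)$.
\end{prop*}
\begin{proof}
The first equation is contained in \eqref{tka}. For $X\in W$, the element
$\mathcal T(f,X)$ corresponds to $R(f,X)f$ modulo $f$. By \eqref{R0} and
\eqref{delta}, this is
$$
\big(-\sB+\tfrac12\dot\sA+\tfrac12\sA^2-\tfrac14\sA^2-\Rho(f,f)\big)X.
$$
The endomorphism in brackets is tracefree because $\Ric(R)(f,f)=0$.

By \eqref{tka} and Lemma \ref{3.3}, $\tilde\ka(\hat Y,\cdot)$ vanishes on
$\tg_{-1}$ and has values in $\tp$. These properties are
$\tilde P$--invariant. Hence $\mathcal D$ is $\tilde P$--equivariant, with
$\tp_+$ acting trivially on its values. Now
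$\eta(\xi_f)=f-\frac12\tau_f+\pi(\xi_f)$, which is congruent to
$f-\frac12\sA$ modulo $\tp_+$. Differentiating the constant function
$\mathcal D\circ j$ along $\xi_f$ gives
$\dot{\mathcal D}+\frac12\sA\bullet C=0$. The last claim follows since
$\Ad(\tilde P)f\subset\R f\oplus\R\al(h)\oplus\tp_+$ and $\al(h)$ acts
trivially on $\tg_1^V\wedge\tg_2\otimes\tg_0$.
\end{proof}

The equation $\dot{\mathcal D}=0$ says that the Douglas curvature is
parallel along the paths. It refers only to the path geometry, and it is
the analog of the generalized Douglas--Weyl condition of Finsler geometry,
see \cite{BP}.

\subsection{Detecting torsion and curvature}\label{4.2}
We need two standard facts. First, the lowest nonzero homogeneous
component of $\ka$ is harmonic, see \cite[Lemma 3.7]{CZ}. Second, harmonic
elements of homogeneity one or two lie in $\La^2\g_1\otimes\g$. Indeed, by
\cite{Kostant} the complexified harmonic space is generated over $\g_0$ by
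elements $Z\wedge Z'\otimes A$. Here $Z\in\g_1$ belongs to a simple root
$\rho$, and $Z'$ belongs to $s_\rho(\rho')$ for another simple root
$\rho'$. The latter can be the highest root only in types $C_2$ and $A_2$.
We have excluded the first type, and in the second the homogeneity is
four.

It follows that $\tau$ has values in $W$. It also follows that $\tau=0$
provided that its restriction $T$ to $\La^2W$ vanishes identically.

\begin{thm*}
Let $(\G\to M,\om)$ be a regular normal parabolic contact geometry, and
suppose that $\g$ is not symplectic.

\noindent
(1) $\om$ is torsion free if and only if the Douglas curvature of the
chains satisfies $\dot{\mathcal D}=0$.

\noindent
(2) $\om$ is locally flat if and only if the canonical Cartan connection of
the chains is torsion free.
\end{thm*}
\begin{proof}
(1) If $\tau=0$, then $\sA=0$ and $\dot{\mathcal D}=0$ by Proposition
\ref{4.1}. Conversely, suppose that $\sA\bullet C=0$ on $\G$. By Lemma
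\ref{2.1}, $\sA$ has values in $\fsp(W)$. Equivariance of $\tau$ gives
$$
\sA(u\cdot\exp(Y^+))=\sA(u)-T(u)(Y,\cdot),
$$
so $T(Y,\cdot)\in\fsp(W)$ for all $Y\in W$. Then $\la T(X,Y),Z\ra$ is skew
in $X,Y$ and symmetric in $Y,Z$, and thus zero. Hence $T=0$ and $\tau=0$.

(2) If $\ka=0$, then $R=0$, and \eqref{tka} shows that $\tilde\ka$ has
values in $\tp$. Conversely, assume that $\tilde\ka$ has values in $\tp$.
Then $R(X,X')f=a(X,X')f$ for some $a:\G\to\La^2U^*$. Lemma \ref{3.3} and
\eqref{delta} show that $(D_YR)(X,X')f=0$. Since $D_Yf=Y$, applying $D_Y$
to the equation for $a$ gives
\begin{equation}\label{RY}
R(X,X')Y=(D_Ya)(X,X')f+a(X,X')Y\qquad(Y\in W).
\end{equation}
Thus $\tr R(X,X')=Na(X,X')$. The $U$--component of $d\Om+[\eta,\Om]=0$ says
that the cyclic sum of $R(X,X')X''$ vanishes. So $\tr R(X,X')=0$ by
\eqref{skewric}. Hence $a=0$, and \eqref{RY} shows that $R=0$.

Now put $X=f$ in \eqref{bianchi} and apply the result to $Z\in W$. This
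gives
$$
(\Ga_f\bullet C)(Y,X',Z)+\beta^Y(X',Z)f=0.
$$
Since $\Ga_f=-\frac12\tau_f$, we get $\sA\bullet C=0$, and $\tau=0$ by (1).
Lemma \ref{3.5} then implies $\al_0\circ\ka=R=0$, so $\ka=\ka_2e$. The
components of \eqref{cyc} in $\g_0\oplus\g_1$ therefore vanish. As $\ad(e)$
is injective on $U$, the cyclic sum of $\ka_2(Y,Z)X$ is zero. Since
$N\geq3$, this forces $\ka_2=0$.
\end{proof}

For Lagrangean contact and CR structures which are assumed to be
integrable, part (2) is proved in \cite[4.1, 5.3]{CZ}.

\subsection{The equation of chains}\label{4.3}
Let $s$ be a local section of $\G\to M$. Then $s^*\si=\theta f+\phi$
identifies the tangent spaces of $M$ with $U$. In this way $C$ becomes a
tensor field, and $s^*\Ga^0$ defines a linear connection $\nabla^s$. The
one--form $\theta$ has kernel $H$. The restriction of $C\otimes f$ to $H$
is a section $\mathbf C$ of $S^3H^*\otimes H\otimes(TM/H)$ which does not
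depend on $s$.

\begin{prop*}
A curve $c$ transverse to $H$ parametrizes a chain if and only if
\begin{equation}\label{chain}
c'\wedge\Big(\nabla^s_{c'}c'+\frac{C(c',c',c')}{3\,\theta(c')}\Big)=0.
\end{equation}
\end{prop*}
\begin{proof}
Write $s^*\om(c')=\theta f+\phi+\lambda h+\gamma+\psi^++\mu e$, where the
coefficients are now functions of the parameter. Put $Y=-\phi/\theta$ and
$u=s(c)\cdot\exp(Y^+)$. Then
$$
\om(u')\equiv\Ad(\exp(-Y^+))(s^*\om(c'))+(Y')^+\mod\g_2.
$$
The $W$--component of this is $\phi+\theta Y=0$, so $u$ represents the
canonical lift of $c$ to $\tilde M$. Hence $c$ is a chain if and only if
the $\g_1$--component vanishes, too. We have $\phi=\theta\,\ad(Y^+)f$ and
$\ad(Y^+)^3f=C(Y,Y,Y)^+$, so the condition is
$$
Y'+(\lambda+\gamma)Y+\psi+(\tfrac12-\tfrac16)\,\theta\,C(Y,Y,Y)=0.
$$
Multiplied by $-\theta^2$, it reads
$$
\theta\phi'-\theta'\phi+\theta(\lambda+\gamma)\phi-\theta^2\psi+\tfrac13C(\phi,\phi,\phi)=0.
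$$
This is equivalent to \eqref{chain}, because
$\nabla^s_{c'}c'=(\theta'-2\lambda\theta)f+\phi'+(\gamma-\lambda)\phi-\theta\psi$.
\end{proof}

\subsection{Reconstructing the structure}\label{4.4}
The chains do not change when a geometry is extended along
$\Ad:G\to\Aut(\g)$. So the natural setting for reconstruction is
$G=\Aut(\g)$, with $P$ the group of filtration preserving automorphisms. We
call a regular normal geometry of this type a \textit{parabolic contact
structure of type $\g$}.

For non--symplectic $\g$, these structures form a category equivalent to
that of contact manifolds with a reduction of $(TM/H)\oplus H$ to $G_0$,
compatible with the Levi bracket, see \cite[Theorem 3.1.14]{CS}. By Lemma
\ref{2.1}, $G_0$ is the stabilizer of $\mathbf C$ in the group of graded
automorphisms of $\g_-$. The structure is therefore determined by
$(H,\mathbf C)$. We recover this pair from the pole of \eqref{chain}. The
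idea of using the singular behavior of chains near $H$ comes from the CR
case, see \cite{Cheng,CMMM}.

Let $\Phi:M_1\to M_2$ be a diffeomorphism between manifolds with parabolic
contact structures. Let $v\in T_xM_1$ be such that $v$ and $T\Phi\cdot v$
are transverse to the contact distributions. We call $v$ \textit{good} if
the image under $\Phi$ of the chain in direction $v$ has second order
contact at $\Phi(x)$ with the chain in direction $T\Phi\cdot v$.

\begin{thm*}
Let $M_1$ and $M_2$ carry parabolic contact structures of types
$\g^{(1)}$ and $\g^{(2)}$, where $\g^{(1)}$ is not symplectic, and let
$\Phi:M_1\to M_2$ be a diffeomorphism. Suppose that for each $x$ in a dense
subset of $M_1$, no nonzero homogeneous polynomial of degree five on
$T_xM_1$ vanishes on all good vectors. Then $\g^{(1)}\cong\g^{(2)}$, the
map $\Phi$ is a contact diffeomorphism, and it is an isomorphism of the
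parabolic contact structures.
\end{thm*}
\begin{proof}
We first note the following fact. If $c\in S^3W^*\otimes W$ is tracefree
and $v\wedge c(v,v,v)=0$ for all $v$, then $c=0$. Indeed, we then have
$c(v,v,v)=\ell(v)v$ for a quadratic form $\ell$, and the divergence of this
vector field is $(2n+2)\ell$.

Identify the two manifolds via $\Phi$ and fix $x$ in the dense subset. Let
$\theta_k$, $C_k$, $\nabla^k$ be the data from \ref{4.3} for the two
structures, and put $\Delta=\nabla^2-\nabla^1$. By \eqref{chain}, each good
vector $v\in T_xM_1$ satisfies
$$
v\wedge\big(3\theta_1(v)\theta_2(v)\Delta(v,v)-\theta_2(v)C_1(v,v,v)
+\theta_1(v)C_2(v,v,v)\big)=0.
$$
The left hand side is homogeneous of degree five, so it vanishes for all
$v$. On $H_1=\ker\theta_1$ we obtain $\theta_2(v)\,v\wedge C_1(v,v,v)=0$.
Since $C_1\neq0$, the fact noted above shows that $\theta_2$ vanishes on
$H_1$. So $H_1=H_2$ at $x$, and $\theta_2=b\,\theta_1$ for some $b\neq0$.

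Now divide the equation by $\theta_1(v)$ and restrict to $H_1$ again. We
get $v\wedge(C_2-bC_1)(v,v,v)=0$, whence $C_2=bC_1$ on $H_1$. This means
that $\mathbf C_1=\mathbf C_2$ at $x$. By continuity,
$(H_1,\mathbf C_1)=(H_2,\mathbf C_2)$ everywhere. Lemma \ref{2.1} shows
that the two graded Lie algebras are isomorphic and that the two
reductions agree under such an isomorphism.
\end{proof}

The hypothesis holds if $\Phi$ maps the chains in a nonempty open set of
directions at each point to chains. It also holds if $\Phi$ respects
$\binom{2n+5}{5}$ chains through each point whose directions are in general
position. The same argument shows that, whatever the torsion, the chains
in an open set of directions are never geodesics of a linear connection:
restricting $v\wedge(3\theta(v)\Delta(v,v)-C(v,v,v))=0$ to $H$ would give
$C=0$.

\begin{cor*}
(1) Consider two connected manifolds with non--degenerate partially
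integrable almost CR structures, or with Lagrangean contact structures,
integrable or not. A diffeomorphism between them which satisfies the
hypothesis of the theorem is an isomorphism or an anti--isomorphism.

\noindent
(2) For parabolic contact structures of non--symplectic type, every local
isomorphism between the path geometries of chains is locally induced by an
isomorphism of the parabolic contact structures. In particular, both
geometries have the same local infinitesimal automorphisms.
\end{cor*}
\begin{proof}
(1) By the formula at the end of \ref{2.1}, the tensor $\mathbf C$
determines $J$ up to sign at each point. The sign is constant by
connectedness.

(2) An isomorphism of the path geometries preserves $V$, so it locally
covers a diffeomorphism $\Phi$ between open subsets of the base manifolds.
It also preserves $E$, whose fiber at a line $\ell$ projects onto $\ell$.
Hence it is the map induced by $T\Phi$, and $\Phi$ maps chains to chains in
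an open set of directions at each point. Now the theorem applies. The last
claim follows by passing to local flows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} S. B\'acs\'o, I. Papp, \textit{A note on a generalized Douglas
space}, Period. Math. Hungar. \textbf{48} (2004), 181--184.

\bibitem{BW} G. Bor, T. Willse, \textit{Chains of path geometries on
surfaces: theory and examples}, Israel J. Math. (2024), arXiv:2201.09141.

\bibitem{CaS} M. Cahen, L. Schwachh\"ofer, \textit{Special symplectic
connections}, J. Differential Geom. \textbf{83} (2009), 229--271.

\bibitem{CS} A. \v Cap, J. Slov\'ak, \textit{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. \textbf{154}, Amer.
Math. Soc., 2009.

\bibitem{CZ} A. \v Cap, V. \v Z\'adn\'\i k, \textit{On the geometry of
chains}, J. Differential Geom. \textbf{82} (2009), 1--33,
arXiv:math/0504469.

\bibitem{CZ2} A. \v Cap, V. \v Z\'adn\'\i k, \textit{Contact projective
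structures and chains}, Geom. Dedicata \textbf{146} (2010), 67--83.

\bibitem{Cheng} J.-H. Cheng, \textit{Chain-preserving diffeomorphisms and CR
equivalence}, Proc. Amer. Math. Soc. \textbf{103} (1988), 75--80.

\bibitem{CMMM} J.-H. Cheng, T. Marugame, V. S. Matveev, R. Montgomery,
\textit{Chains in CR geometry as geodesics of a Kropina metric}, Adv. Math.
\textbf{350} (2019), 973--999.

\bibitem{CM} S. S. Chern, J. K. Moser, \textit{Real hypersurfaces in complex
manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{CrS} M. Crampin, D. J. Saunders, \textit{Projective connections},
J. Geom. Phys. \textbf{57} (2007), 691--727.

\bibitem{Fels} M. E. Fels, \textit{The equivalence problem for systems of
second-order ordinary differential equations}, Proc. London Math. Soc.
\textbf{71} (1995), 221--240.

\bibitem{Fox} D. J. F. Fox, \textit{Contact projective structures}, Indiana
Univ. Math. J. \textbf{54} (2005), 1547--1598.

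\bibitem{Kostant} B. Kostant, \textit{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
329--387.

\bibitem{KM} W. Kry\'nski, O. Makhmali, \textit{A characterization of chains
in dimension three}, arXiv:2303.08807.

\bibitem{MFMZ} T. Ma, K. J. Flood, V. S. Matveev, V. \v Z\'adn\'\i k,
\textit{Canonical curves and Kropina metrics in Lagrangian contact
geometry}, Nonlinearity \textbf{37} (2024), 015007.

\bibitem{Z} V. \v Z\'adn\'\i k, \textit{Lie contact structures and chains},
arXiv:0901.4433.
\end{thebibliography}

\end{document}
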